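\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ntn}[theorem]{Notation}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Counting automorphic orbits in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F69, 20F65, 20F67, 20F28}
\keywords{automorphic orbits, conjugacy growth, acylindrical hyperbolicity}

\begin{document}

\begin{abstract}
We show that the automorphic growth and the conjugacy growth of a finitely generated acylindrically hyperbolic group agree up to a multiplicative constant, for every finite generating set. The number of automorphic orbits meeting the ball of radius $n$ is therefore comparable to the size of that ball divided by $n$. This follows from a rigidity theorem: outside one finite set, every outer automorphism lengthens a generic conjugacy class by a definite factor. We also show that automorphic growth is exponential whenever a finite-index subgroup has an acylindrically hyperbolic quotient. In particular, it is exponential for all large groups.
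\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$. The ball of radius $n$ contains $\beta(n)$ elements, and it meets $\xi(n)$ conjugacy classes and $\alpha(n)$ orbits of $\Aut(G)$. Thus $\alpha\le\xi\le\beta$. Elliott, Evetts and Levine \cite{EEL} recently began the study of the \emph{automorphic growth function} $\alpha$. They computed it for various virtually abelian groups and the Heisenberg group, and showed that it is exponential for non-abelian free groups and Thompson's groups $T$ and $V$. These computations use explicit knowledge of the automorphisms, such as Whitehead's algorithm. The functions $\alpha$ and $\xi$ already differ for $\Z^2$, and it is asked in \cite{EEL} whether $\alpha$ can be polynomial when $\xi$ is exponential.

For conjugacy growth there is a general theory, set in the class of acylindrically hyperbolic groups \cite{Osin}. This class contains the non-elementary hyperbolic and relatively hyperbolic groups, most mapping class groups, and the non-cyclic directly indecomposable right-angled Artin groups. Hull and Osin \cite{HO} showed that these groups have exponential conjugacy growth, and Ding and Yang \cite{DY} recently proved that $\xi(n)$ is comparable to $\beta(n)/n$. Our main result is that passing from inner automorphisms to all automorphisms costs only a constant factor, however large $\Out(G)$ may be.

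\begin{theorem}[Theorem \ref{thm:count}]\label{introA}
Let $G$ be a finitely generated acylindrically hyperbolic group. For every finite generating set there is $C\ge1$ such that, for all $n\ge 1$,
\[
\frac{\xi(n)}{C}\le\alpha(n)\le\xi(n)
\qquad\text{and}\qquad
\frac{\beta(n)}{Cn}\le\alpha(n)\le\frac{C\beta(n)}{n}.
\]
\end{theorem}

The reason is that almost every conjugacy class is rigid. We write $|c|$ for the least length of an element of a conjugacy class $c$.

\begin{theorem}[Theorem \ref{thm:rigid}]\label{introB}
Let $G$ be a finitely generated acylindrically hyperbolic group. For every finite generating set there are a finite set $\Phi\subseteq\Out(G)$ and $\eta>0$ such that all but an exponentially small proportion of the conjugacy classes $c$ of length at most $n$ satisfy
\[
|\phi(c)|>(1+\eta)|c|\qquad\text{for every }\phi\in\Out(G)\setminus\Phi .
\]
\end{theorem}

Note the order of the quantifiers: one generic set of classes works for all automorphisms at once. If we only ask for exponential growth, we can allow many more groups.

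\begin{theorem}[Theorem \ref{thm:quot}]\label{introC}
Let $G$ be finitely generated. If a finite-index subgroup of $G$ has an acylindrically hyperbolic quotient, then $G$ has exponential automorphic growth.
\end{theorem}

The kernel of the quotient map need not be characteristic. Theorem \ref{introC} covers all large groups, and hence all groups of deficiency at least two \cite{BP}. By \cite{AM} and \cite{DGO} (see \cite[Section 3]{HO}), it also shows that a finitely generated subgroup of a right-angled Artin group or of a mapping class group is either virtually abelian or of exponential automorphic growth.

The closest earlier work is that of Kapovich, Schupp and Shpilrain \cite{KSS}. They proved generic rigidity for a free group with a free basis, using Whitehead's algorithm, and Kapovich \cite{Kap} extended this to other random processes on free groups. For a general acylindrically hyperbolic group there is no description of the automorphisms to start from. We instead fix one action on a quasi-tree, twist it by all automorphisms, and prove estimates which are uniform over the resulting family of actions.

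Several of these estimates have precedents. Corollary \ref{cor:cancel} is a substitute for Cooper's bounded cancellation lemma \cite{Cooper}. For a single action, it and Proposition \ref{prop:progress} correspond to the anchored length estimate and the growth gap of Ding and Yang \cite{DY}. Counting by inserting long loxodromic pieces is a standard technique \cite{AL,Yang}. Test words built from large powers were constructed in acylindrically hyperbolic groups by Bogopolski \cite{Bog}, and overlaps of axes were used to control automorphisms by Genevois and Horbez \cite{GH}.

Section \ref{sec:basic} fixes the geometric setting, and Section \ref{sec:found} contains the uniform cancellation estimates. We construct test words and prove Theorem \ref{introC} in Section \ref{sec:quot}. Section \ref{sec:generic} describes generic elements, and Section \ref{sec:main} proves Theorems \ref{introA} and \ref{introB}.

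\section{Basic definitions}\label{sec:basic}

\begin{ntn}
Maps act on the left, and the finite generating set $S$ is assumed symmetric. We write $|g|$ for word length, and $B(n)$ and $\Sigma(n)$ for the ball and sphere of radius $n$. We put $\omega=\lim\beta(n)^{1/n}$, so that $\beta(n)\ge\omega^n$ by submultiplicativity. If $g$ is given by a word, then $g_i$ denotes its prefix of length $i$.
\end{ntn}

\begin{dfn}
An isometric action is \emph{acylindrical} if for every $r$ there are $R$ and $k$ such that, whenever $d(a,b)\ge R$, at most $k$ elements move both $a$ and $b$ by at most $r$. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space.
\end{dfn}

Except in Section \ref{sec:quot}, the group $G$ is finitely generated and acylindrically hyperbolic. It contains a non-abelian free group, so $\omega>1$. By Balasubramanya \cite{Bal}, $G$ has a Cayley graph $X$, for a possibly infinite generating set, which is quasi-isometric to a tree and on which the action is acylindrical and non-elementary. We may add $S$ to this generating set, so that each element of $S$ moves the identity vertex $o$ by at most $1$. By Kerr \cite{Kerr}, there are an $\R$-tree $Y$ and a map $q\colon X\to Y$ which changes all distances by a bounded additive amount. The map $q$ need not be equivariant.

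We write $O(1)$ for a quantity bounded in terms of $G$, $S$ and $X$, and we indicate any further dependence. Using $q$, we can compute in $X$ as in a tree, with an error of $O(1)$ in each distance. For example, a sequence of points with steps of size at most $r$ passes within $r+O(1)$ of every point of a geodesic joining its ends.

\begin{dfn}
For oriented segments $I=[a,b]$ and $J=[a',b']$, put
\[
\langle I,J\rangle=\tfrac12\bigl(d(a,b')+d(b,a')-d(a,a')-d(b,b')\bigr).
\]
The \emph{overlap} of $I$ and $J$ is $|\langle I,J\rangle|$.
\end{dfn}

In a tree, the overlap is the length of $I\cap J$, and the sign of $\langle I,J\rangle$ records whether the orientations agree. In $X$, segments with overlap $t$ have subsegments of length $t-O(1)$ which are $O(1)$-close.

Let $\tau(g)=\lim d(a,g^na)/n$. An element $e$ is \emph{loxodromic} if $\tau(e)>0$. It then lies in a unique maximal virtually cyclic subgroup $E(e)$, which is the stabiliser of its pair of fixed points at infinity \cite[Lemma 6.5, Corollary 6.6]{DGO}. Such subgroups are self-normalising, and two distinct ones have finite intersection. The \emph{axis} $A_e$ is the union of the $(1,c)$-quasi-geodesic lines joining these fixed points, for a fixed large $c$. It depends only on $E(e)$, and $q(A_e)$ is within Hausdorff distance $O(1)$ of a line in $Y$. An overlap with $A_e$ means an overlap with a segment whose ends lie in $A_e$.

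The following facts are standard.

\begin{lem}\label{lem:facts}
There is a constant $C_0$ such that the following hold.
\begin{enumerate}
\item For $g\in G$ and $a\in X$, the element $g$ moves the midpoint of $[a,ga]$ by at most $\tau(g)+O(1)$, and $d(a,g^na)=n\tau(g)+O(d(a,ga)+1)$ for $n\ge0$. If $g$ is loxodromic, then $d(a,A_g)\le d(a,ga)+O(1)$.
\item If $A_e$ and $A_{e'}$ have overlap at least $C_0(1+\tau(e)+\tau(e'))$, then $E(e)=E(e')$.
\item If $r\ge1$ and $d(a,b)\ge C_0r$, then at most $C_0$ non-loxodromic elements move both $a$ and $b$ by at most $r$.
\item For a finite set $U\subseteq G$, we have $\min_a\max_{u\in U}d(a,ua)\le\max_{u\in U\cup U^2}\tau(u)+C_0$, where $a$ ranges over the vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) holds in any hyperbolic space. Apply it to $g^n$, and note that the sequence $(g^ia)$ passes within $d(a,ga)+O(1)$ of the midpoint of $[a,g^na]$. This gives the second claim. The same sequence passes equally close to $A_g$, which gives the third.

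For (2), the powers of a loxodromic element act on its axis as translations, with an error of $O(1)$. So for $0\le i\le k$, the commutators $[e^i,e']$ move by $O(1)$ each point of the overlap further than $k\tau(e)+\tau(e')+O(1)$ from its ends. By acylindricity, two of them coincide for a suitable $k=O(1)$. Then $e'$ commutes with a non-trivial power of $e$, so $E(e)=E(e')$.

An element $g$ as in (3) moves the midpoints of $[a,ga]$ and $[b,gb]$ by $O(1)$. It therefore moves by $O(1)$ each point of $[a,b]$ at distance at least $r$ from the ends, and acylindricity applies. Part (4) follows from \cite[Theorem 1.4]{BF}.
\end{proof}

We can now define the family of actions that we study.

\begin{dfn}
For $\phi\in\Aut(G)$, let
\[
\|\phi\|=\min_x\max_{s\in S}d(x,\phi(s)x)\ge1,
\]
where $x$ ranges over the vertices, and fix a minimising vertex $x$. Let $X_\phi$ be the space $X$ with the metric $d/\|\phi\|$, on which $G$ acts through $\phi$. We write $\tau_\phi$ for translation length in $X_\phi$, and $|g|_\phi$ for the distance from $x$ to $gx$ in $X_\phi$. Thus $\tau_\phi(g)\le|g|_\phi\le|g|$. We say that $\phi$ is \emph{$\nu$-active} if some $z\in B(\nu)$ has $\tau_\phi(z)\ge1$.
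\end{dfn}

Since $\|\phi\|\ge1$, the tree approximation and parts (1)--(3) of Lemma \ref{lem:facts} hold in $X_\phi$ with constants independent of $\phi$. The subgroup $E(e)$ is defined algebraically, so it is the same for all $\phi$ for which $e$ is loxodromic. By part (4), there are $T_0$ and $\nu_0$ such that
\begin{equation}\label{eq:active}
\text{the identity, and every $\phi$ with $\|\phi\|\ge T_0$, are $\nu_0$-active.}
\end{equation}

\section{Foundational lemmas}\label{sec:found}

In this section we show that a geodesic word cancels very little in $X_\phi$. It is essential that no constant depends on $\phi$. We begin by extracting a short loxodromic element from any word which makes linear progress.

\begin{lem}\label{lem:track}
For all $\eps>0$ and $D\ge1$ there is $L_0$ such that the following holds for all $L\ge L_0$ and all $\phi$. Suppose that $y\in B(L)$, and that $[x,yx]$ has overlap at least $\eps L$ with a segment $I$ of $X_\phi$. Then there is $z\in B(2L)$ with $\tau_\phi(z)\ge1$. Moreover, $z\in E(e)$ for every $e$ with $0<\tau_\phi(e)\le D$ whose axis passes within $D$ of both ends of $I$.
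\end{lem}

\begin{proof}
Choose a geodesic word for $y$ and put $f(i)=\langle[x,y_ix],I\rangle$. We orient $I$ so that $f(|y|)\ge\eps L$. Then $|f(i+1)-f(i)|\le1$. Up to a choice of origin and an error of $O(1)$, the number $f(i)$ is the position of the projection of $y_ix$ to $I$.

Fix $b$ so that $\eps b$ is large compared with $D$, and cut the word into blocks of length $b$, the last possibly shorter. Call a block \emph{advancing} if $f$ increases by at least $\eps b/2$ across it. The intervals between the initial and final values of $f$, over the blocks where $f$ increases, cover $[0,\eps L]$. Each has length at most $b$, and those of the non-advancing blocks have total length at most $\eps(L+b)/2$. So as $L$ grows, we find arbitrarily many advancing blocks whose initial values are pairwise at least $2b$ apart.

Consider an advancing block with label $u$ which starts at position $i$. There is a subsegment $J$ of $[x,ux]$, of length $\eps b/2-O(1)$, such that $y_iJ$ follows $I$ in the positive direction from position $f(i)$. Record $u$ and the integer part of $d(x,J)$. There are at most $\beta(b)(b+1)$ possible records. For large $L$, two blocks with the same record therefore start at positions $i$ and $j$ with $f(j)-f(i)\ge2b$.

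Put $z=y_jy_i^{-1}$. Up to $O(1)$, this element shifts a subsegment of $I$ of length $\eps b/2-O(1)$ forward along $I$ by at least $2b$, preserving its orientation. If $m$ is the midpoint of this subsegment, then $[z^{-1}m,m]$ and $[m,zm]$ have overlap $O(1)$. Hence $\tau_\phi(z)\ge2b-O(1)\ge1$. For $e$ as in the statement, $A_e$ and $zA_e$ have overlap at least $\eps b/2-O(D)$. By Lemma \ref{lem:facts}(2), $z$ normalises $E(e)$, and so lies in it.
\end{proof}

After rescaling, the actions on the spaces $X_\phi$ need not be uniformly acylindrical. The next lemma recovers as much as we need.

\begin{lem}\label{lem:finite}
For every $\eps>0$ and every sufficiently large $L$ there is $K$ with the following property. For all $\phi$ and all $y,y'\in B(L)$, at most $K$ elements $\gamma\in G$ are such that $[x,yx]$ and $\gamma[x,y'x]$ have overlap at least $\eps L$ in $X_\phi$.
\end{lem}

\begin{proof}
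Each such $\gamma$ carries a subsegment of $[x,y'x]$ of length $\eps L/2$ to within $O(1)$ of a subsegment $J$ of $[x,yx]$ of the same length. Sort the elements $\gamma$ into $O(L^2)$ classes, according to the orientation and the integer parts of the positions of the two subsegments. If $\gamma$ and $\gamma'$ lie in one class, then $\gamma'\gamma^{-1}$ moves both ends of $J$ by at most some $r=O(1)$. It suffices to bound the size of the set $U$ of all elements which do so.

By Lemma \ref{lem:facts}(3), $U$ has at most $C_0$ non-loxodromic elements. Suppose that it contains a loxodromic element $e$. Then $\tau_\phi(e)\le r$, and $A_e$ passes within $O(1)$ of both ends of $J$. So does $uA_e$ for every $u\in U$, and hence $U\subseteq E(e)$ by Lemma \ref{lem:facts}(2). Lemma \ref{lem:track}, with $I=J$, gives $z\in E(e)\cap B(2L)$ with $\tau_\phi(z)\ge1$. Each right coset of $\langle z\rangle$ therefore contains $O(1)$ elements of $U$. Finally, $E(e)=E(z)$, and the index $[E(z):\langle z\rangle]$ is bounded in terms of $L$, as $z$ lies in a finite set.
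\end{proof}

The elements $\gamma$ above may be very long, and they depend on $\phi$. A bound on their number is nevertheless enough, because subwords of a geodesic with different lengths represent different elements.

\begin{lem}\label{lem:back}
For every $\eps>0$ there is $n_0$ such that the following holds for all $n\ge n_0$ and all $\phi$. If $g$ is a geodesic word and $a\le b\le a'\le b'$ are positions in it with $b-a\le n$ and $b'-a'\le n$, then in $X_\phi$ we have
\[
\langle[g_ax,g_bx],[g_{a'}x,g_{b'}x]\rangle\ge-\eps n.
\]
\end{lem}

\begin{proof}
Suppose not, and pass to the approximating tree. The two segments there share a segment $\Lambda$ of length at least $\eps n-O(1)$, which they cross in opposite directions. Fix a large $L$ to which Lemma \ref{lem:finite} applies with $\eps/5$. Cut both subwords into blocks of length $L$, the last possibly shorter. Joining the images of the block endpoints gives two piecewise geodesic paths, each containing $\Lambda$.

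For $u\in\Lambda$, let $i(u)$ be the starting position of the block during which the first path first reaches $u$. Define $j(u)$ in the same way for the second path. As $u$ moves along $\Lambda$ in the direction of the first segment, $i(u)$ is non-decreasing and $j(u)$ is non-increasing. So $\Lambda$ splits into at most $2n/L+2$ intervals on which $(i,j)$ is constant, and $j-i$ takes different values on different intervals. Each interval has length at most $L+O(1)$. Thus the number of intervals of length at least $\eps L/4$ tends to infinity with $n$.

Such an interval gives block labels $y,y'\in B(L)$ for which $[x,yx]$ and $g_i^{-1}g_j[x,y'x]$ have overlap at least $\eps L/5$. The elements $g_i^{-1}g_j$ obtained in this way are distinct, since $|g_i^{-1}g_j|=j-i$. Lemma \ref{lem:finite} allows at most $\beta(L)^2K$ of them, which is a contradiction for large $n$.
\end{proof}

\begin{cor}\label{cor:cancel}
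For every $\eps>0$, the following holds for all sufficiently large $\ell$ and all $\phi$. If a geodesic word $g$ is cut into blocks $u_1,\dots,u_m$ of length at most $\ell$, then
\[
|g|_\phi\ge\sum_{i=1}^m|u_i|_\phi-\eps\ell m .
\]
\end{cor}

\begin{proof}
Let $p_i$ be the image of $u_1\cdots u_ix$ in the approximating tree. We obtain $[p_0,p_i]$ from $[p_0,p_{i-1}]$ by deleting a terminal segment, which $[p_{i-1},p_i]$ retraces, and appending the rest of $[p_{i-1},p_i]$ as a new piece. By Lemma \ref{lem:back}, one step deletes at most $\eps\ell/8+O(1)$ from each existing piece. A step removes some pieces entirely and shortens at most one more. Only $m$ pieces are ever created, so the total length deleted is at most $2m(\eps\ell/8+O(1))$. Twice this total is $\sum d(p_{i-1},p_i)-d(p_0,p_m)$, and the result follows.
\end{proof}

\section{Groups with an acylindrically hyperbolic quotient}\label{sec:quot}

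We next construct words whose values nearly determine a homomorphism. They prove Theorem \ref{introC}, and they supply one rigid element for use in Section \ref{sec:main}.

Let $F$ be a free group of finite rank and let $\rho\colon F\to\Gamma$ be an epimorphism onto an acylindrically hyperbolic group. Let $X$ be the space of Section \ref{sec:basic} for $\Gamma$. For any epimorphism $\theta\colon F\to\Gamma$, define $\|\theta\|$ and a base point as before, using a basis of $F$.

Let $c_1,\dots,c_s$ be the elements of $F$ of length at most $2$, with indices read modulo $s$. Let $p_1,\dots,p_r\in F$ include all of these, and at least one element whose image under $\rho$ is loxodromic. Define $K_j=s(m_1+\dots+m_{j-1})$ and $m_j=6K_j+19$ recursively, and put
\[
u_N=\prod_{j=1}^r\ \prod_{i=1}^{sm_j}\bigl(c_ip_jc_i^{-1}\bigr)^{2^iN}.
\]
This word has length $O(N)$. We call the displayed powers its \emph{factors}, and the inner products its \emph{blocks}. The $j$th block splits into $m_j$ \emph{rounds} of $s$ consecutive factors. For a factor $a$, let $z_a=c_ip_jc_i^{-1}$ be its base, let $\pi_a$ be the product of all earlier factors, and put $y_a=\pi_az_a\pi_a^{-1}$.

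Let $\mathcal E_N$ be the set of subgroups $E(\rho(y_b))$, over the factors $b$ with $\rho(y_b)$ loxodromic. Let $\Theta_N$ be the set of epimorphisms $\theta$ for which some round has the following property: for each of its factors $a$, the element $\theta(y_a)$ lies in a member of $\mathcal E_N$ and satisfies $0<\tau(\theta(y_a))\le N$.

\begin{lem}\label{lem:theta}
We have $|\Theta_N|=O(N^s)$.
\end{lem}

\begin{proof}
The set $\mathcal E_N$ has boundedly many members, each conjugate to one of the fixed groups $E(\rho(p_j))$. So there are $O(N^s)$ choices for the round and for the elements $\theta(y_a)$ in it. Fix these, let the round lie in block $j$, and let $\pi$ be the product of the factors before the round. Put $\theta'(v)=\theta(\pi v\pi^{-1})$. The elements $y_a$ of the round generate the same subgroup as the elements $\pi z_a\pi^{-1}$, so we know $\theta'(cp_jc^{-1})$ whenever $|c|\le2$.

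For a basis element $t$, we therefore know how $\theta'(t)$ conjugates each loxodromic element $\theta'(cp_jc^{-1})$ with $|c|\le1$. These elements do not all have the same subgroup $E(\cdot)$, since otherwise $\Gamma=\theta'(F)$ would lie in $E(\theta'(p_j))$. Their common centraliser is thus a finite subgroup of a conjugate of a member of $\mathcal E_N$, and so has bounded order. This leaves boundedly many choices for $\theta'$, and $\theta'$ determines $\theta$.
\end{proof}

\begin{proposition}\label{prop:test}
There is an integer $C$ such that the following holds for $N\ge C$. Suppose that $v,v'\in F$ have length at most $N/C$, and that an epimorphism $\theta\colon F\to\Gamma$ satisfies $\theta(u_Nv)=\rho(u_Nv')$. Then this common value $h$ is loxodromic, and the conjugate of $\theta$ by some power of $h$ lies in $\Theta_N$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $N\to\infty$ and $|v|+|v'|=o(N)$. We omit the index of the sequence, and all limits, bounds and assertions are taken along a non-principal ultrafilter. Let $T=\|\theta\|$, with base point $x$. The ultralimit $\mathcal T$ of $(X,d/NT,x)$ is an $\R$-tree on which $h$ acts isometrically.

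By a \emph{line} we mean a limit of axes $A_e$ with $\tau(e)=O(T)$. By Lemma \ref{lem:facts}(2), two lines which share a non-degenerate segment come from the same subgroups $E(e)$, and so are equal.

Put $t_j=\lim\tau(\theta(p_j))/T$. The points $\theta(\pi_a)x$ define a path in $\mathcal T$ from $x$ to $hx$, to which $v$ contributes nothing. By Lemma \ref{lem:facts}(1), the $i$th factor $a$ of block $j$ contributes a segment of length $2^it_j$. If $t_j>0$, this segment lies in the line of $\theta(y_a)$.

Suppose for now that some $t_j$ is positive, and take the largest such $j$. A \emph{run} is a maximal sequence of consecutive factors of block $j$ with the same line. We identify a run with the segment between its initial and final points. If consecutive factors $a$ and $a'$ have the same line, then $E(\theta(z_a))=E(\theta(z_{a'}))$. As $\theta$ is onto, a run therefore has fewer than $s$ factors, and meets at most two rounds. The length of a run beginning with the $i$th factor is an odd multiple of $2^it_j$. So the runs are non-degenerate and have pairwise different lengths. They concatenate to a geodesic $\sigma$, and lie in distinct lines.

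We claim that $h$ is hyperbolic on $\mathcal T$, and that some fundamental domain of its axis contains all the runs which meet a certain three rounds.

Let $p$ be the initial point of $\sigma$ and put $I=[p,hp]$. The other blocks give a path $\gamma$ from the end of $\sigma$ to $hp$, whose non-degenerate segments lie in at most $K_j$ lines. Call a run \emph{free} if its line is not one of these. Since $\sigma\subseteq I\cup\gamma$ and $I\subseteq\sigma\cup\gamma$, a free run is exactly the intersection of its line with $I$. At most $K_j$ other lines meet $I$ in more than a point.

Let $p'$ be the projection of $p$ to the axis or fixed set of $h$, so that $I$ is the concatenation of $[p,p']$, $[p',hp']$ and $[hp',hp]$. Suppose that a free run $J$ lies in the interior of $[p,p']$. Then $hJ$ is the intersection of $I$ with another line. It has the same length as $J$, so it is not a free run. Hence there are at most $K_j$ such runs $J$, and likewise for $[hp',hp]$. At most eight runs contain one of $p,p',hp',hp$. Thus all but $3K_j+8$ runs lie in $[p',hp']$. The exceptions meet at most $6K_j+16=m_j-3$ rounds, which proves the claim.

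The claim applies equally to $\rho$ and $v'$, in the limit tree defined by $\rho$ and its base point $x_\rho$. By Lemma \ref{lem:facts}(1), $\tau(h)/N$ is therefore bounded above and away from zero. In particular $h$ is loxodromic. If every $t_j$ were zero for $\theta$, then $T$ would be bounded by Lemma \ref{lem:facts}(4), and we would have $d(x,hx)=o(N)$. So some $t_j$ is positive. The claim now bounds $\tau(h)/NT$ away from zero, and hence $T$ is bounded.

Both $x$ and $x_\rho$ lie within $O(N)$ of $A_h$. After conjugating $\theta$ by a power of $h$, we may assume that $d(x,x_\rho)=O(N)$. The two limit trees then agree up to scale, and they have the same lines. Let $x'$ be the projection of $x_\rho$ to the axis of $h$ in $\mathcal T$. The orbit $\langle h\rangle x'$ has at most one point in the interior of $[p',hp']$, and this point can split the runs of at most two rounds. So the runs meeting one of our three rounds all lie in a single translate $h^m[x',hx']$. After conjugating $\theta$ once more, they lie in $[x_\rho,hx_\rho]$.

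This segment is covered by the lines of the elements $\rho(y_b)$. Thus $E(\theta(y_a))\in\mathcal E_N$ for every factor $a$ of the round. The numbers $\tau(\theta(y_a))$ are positive and bounded, so $\theta\in\Theta_N$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:quot}
Let $G$ be finitely generated. If a finite-index subgroup of $G$ has an acylindrically hyperbolic quotient, then $G$ has exponential automorphic growth.
\end{theorem}

\begin{proof}
Acylindrical hyperbolicity passes to finite-index subgroups. So there are a characteristic finite-index subgroup $H\le G$ and an epimorphism $\psi\colon H\to\Gamma$ with $\Gamma$ acylindrically hyperbolic. Choose an epimorphism $\pi\colon F\to H$ and put $\rho=\psi\pi$. Let $V$ be a largest set of words of length at most $n$ with distinct images under $\rho$. Then $|V|$ grows exponentially with $n$.

Put $N=Cn$ and consider the elements $\pi(u_Nv)$ for $v\in V$, which have length $O(n)$ in $G$. If $\phi\in\Aut(G)$ takes $\pi(u_Nv)$ to $\pi(u_Nv')$, then Proposition \ref{prop:test} applies to $\psi\phi\pi$. Hence $\rho(u_Nv')=\theta(u_Nv)$ for some $\theta\in\Theta_N$. Given $v$, Lemma \ref{lem:theta} leaves $O(n^s)$ possibilities for $v'$, so these elements lie in exponentially many orbits.
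\end{proof}

\begin{cor}\label{cor:w}
If $G$ is finitely generated and acylindrically hyperbolic, then there is an element $w$, loxodromic on $X$, whose conjugacy class has finite stabiliser in $\Out(G)$.
\end{cor}

\begin{proof}
Take $\Gamma=G$ and $w=\rho(u_C)$. If $\phi(w)=w$, then a conjugate of $\phi\rho$ lies in the finite set $\Theta_C$.
\end{proof}

\section{Generic elements}\label{sec:generic}

We return to an acylindrically hyperbolic group $G$. We show that a generic element makes steady progress in all the spaces $X_\phi$ with $\phi$ active, and that it often follows any given axis.

\begin{dfn}
For $A\subseteq G$, put $\mu(A)=\sum_{g\in A}\omega^{-|g|}$. We call $A$ \emph{negligible} if $\mu(A\cap\Sigma(n))$ tends to zero exponentially fast.
\end{dfn}

To bound $\mu(A)$, we append the elements of $A$ to arbitrary elements in a way which can almost be undone.

\begin{lem}\label{lem:append}
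Suppose that a map $G\times A\to G$ is at most $k$-to-one, and sends each $(g,y)$ to an element of length at most $|g|+|y|+r$. Then $\mu(A)\le k\omega^r$.
\end{lem}

\begin{proof}
We may assume that $A\subseteq B(n)$ for some $n$. Then $\mu(B(j))\mu(A)\le k\omega^r\mu(B(j+n+r))$ for all $j$. The result follows because $\mu(B(j))$ grows subexponentially.
\end{proof}

\begin{lem}\label{lem:poincare}
For every $\nu$ there is $K_\nu$ such that $\mu(\{y:|y|_\phi\le t\})\le K_\nu t$ for all $t\ge1$ and all $\nu$-active $\phi$.
\end{lem}

\begin{proof}
We work in $X_\phi$, and constants may depend on $\nu$. Take $z\in B(\nu)$ with $\tau_\phi(z)\ge1$. Since $E(z)$ has infinite index, $B(2)$ meets at least three of its left cosets. So $z$ has conjugates $z_1,z_2,z_3\in B(\nu+4)$ with distinct subgroups $E(z_i)$. Their axes pass within $O(1)$ of $x$ and have pairwise overlap $O(1)$. Hence there is $c=O(1)$ such that a segment starting at $x$ has overlap greater than $c$ with at most one of them.

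Fix a large integer $a$, depending only on $\nu$. Given $g,y\in G$, choose $i$ so that $[x,g^{-1}x]$ and $[x,yx]$ both have overlap at most $c$ with $A_{z_i}$. Put $f=z_i^a$ and $g*y=gfy$. Then $[x,gfyx]$ passes within $O(1)$ of $gx$ and of $gfx$, in that order, with a bound independent of $a$.

Suppose that $g*y=g'*y'$ with the same $f$, and that $|y|_\phi$ and $|y'|_\phi$ have the same integer part. Then $g[x,fx]$ and $g'[x,fx]$ are $O(1)$-close, so they have overlap at least $a/2$. Lemma \ref{lem:finite}, with $L=a(\nu+4)$, leaves boundedly many possibilities for $g^{-1}g'$. Thus $*$ is $O(t)$-to-one on the pairs with $|y|_\phi\le t$, and Lemma \ref{lem:append} applies.
\end{proof}

Taking $\phi$ to be the identity gives $\mu(B(n))=O(n)$. So for each $n$ there is $i\le n$ with $\mu(\Sigma(i))+\mu(\Sigma(n-i))=O(1)$. Since $\Sigma(n)\subseteq\Sigma(i)\Sigma(n-i)$, there is $Q$ such that
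\begin{equation}\label{eq:sphere}
\mu(\Sigma(n))\le Q\qquad\text{for all }n.
\end{equation}

The same method bounds the weight of the elements which avoid an axis. We will need the bound to be only exponential in the length avoided.

\begin{lem}\label{lem:avoid}
Let $w$ be loxodromic on $X$. Let $W_N$ be the set of $y$ such that $[o,yo]$ has overlap less than $N$ with every translate of $A_w$. Then there is $C_w$ such that $\mu(W_N)\le e^{C_wN}$ for all $N\ge1$.
\end{lem}

\begin{proof}
Constants may depend on $w$. We use the operation $*$ for the identity automorphism, with $x=o$. Fix a large constant $c$, and choose $b=O(N)$ with $d(o,w^bo)\ge N+c$. Send $(g,y)\in G\times W_N$ to
\[
p=g*(w^b*y)=gfw^bf'y .
\]
The segment $[o,po]$ passes within $O(1)$ of $gfo$, $gfw^bo$ and $gfw^bf'o$, in that order.

Suppose that $(g,y)$ and $(g',y')$ have the same image, and that $d(o,yo)\ge d(o,y'o)+N+c$. The part of $[o,po]$ which follows $y$ then has overlap at least $N+c-O(1)$ with the part which follows $w^b$ in the second expression. This contradicts $y\in W_N$. So on each fibre, $d(o,yo)$ ranges over an interval of length $O(N)$. As in Lemma \ref{lem:poincare}, its integer part and $f'$ leave boundedly many possibilities for $gfw^b$, and hence for $(g,y)$. Lemma \ref{lem:append} now applies with $k$ and $r$ both $O(N)$.
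\end{proof}

We next turn bounds on weight into bounds on frequency.

\begin{lem}\label{lem:dev}
Let $\ell\ge1$, let $A\subseteq G\setminus\{1\}$, and let $\lambda\colon A\to[0,\infty)$ satisfy $\sum_{y\in A}\omega^{-|y|}e^{\lambda(y)}\le\zeta$, where $0<\zeta<\infty$. Then the following holds for all $g$ outside a negligible set. If $u_1,\dots,u_k\in A$ are disjoint subwords of a geodesic word for $g$, each starting at a multiple of $\ell$, then $\sum\lambda(u_i)<2Q\zeta\lceil|g|/\ell\rceil$.
\end{lem}

\begin{proof}
Put $m=\lceil n/\ell\rceil$. Sum $\omega^{-n}e^{\sum\lambda(u_i)}$ over all factorisations $a_0u_1a_1\cdots u_ka_k$ of this kind with total length $n$. The starting positions and the $u_i$ determine the lengths of the $a_i$. By \eqref{eq:sphere}, the sum is at most
\[
\sum_k\binom mk\zeta^kQ^{k+1}\le Qe^{Q\zeta m}.
\]
So the elements of $\Sigma(n)$ for which the conclusion fails have weight at most $Qe^{-Q\zeta m}$.
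\end{proof}

Put $\zeta_0=1/(8eQ)$. The \emph{$\ell$-blocks} of a word are its subwords of length $\ell$ which start at multiples of $\ell$. In the next statement, the negligible set does not depend on $A$. This is what allows us to treat infinitely many automorphisms at once.

\begin{cor}\label{cor:blocks}
For every integer $L\ge1$, the following holds for all $g$ outside a negligible set. For every $A\subseteq G$ with $\mu(A)\le\zeta_0L$ there is $\ell\in(L,2L]$ such that each geodesic word for $g$ has at least $|g|/2\ell$ of its $\ell$-blocks outside $A$.
\end{cor}

\begin{proof}
There are finitely many pairs $(\ell,A')$ with $\ell\in(L,2L]$, $A'\subseteq\Sigma(\ell)$ and $\mu(A')\le\zeta_0$. Apply Lemma \ref{lem:dev} to each of them, with $\lambda=1$ and $\zeta=e\zeta_0$. Outside a negligible set, fewer than $\frac14\lceil|g|/\ell\rceil$ of the $\ell$-blocks lie in $A'$. This leaves at least $|g|/2\ell$ others once $|g|\ge10L$. Finally, $\mu(A\cap\Sigma(\ell))\le\zeta_0$ for some $\ell\in(L,2L]$.
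\end{proof}

\begin{proposition}\label{prop:progress}
For every $\nu$ there are $\eps_\nu>0$ and $\kappa_\nu>0$ with the following properties.
\begin{enumerate}
\item The set $Z_\nu=\{g:|g|_\phi<\eps_\nu|g|\text{ for some $\nu$-active }\phi\}$ is negligible.
\item For every sufficiently large $R$, the following holds for all $g$ outside a negligible set. Disjoint subwords of a geodesic word for $g$ which lie in $Z_\nu$, and each have length at least $R$, have total length at most $e^{-\kappa_\nu R}|g|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c=\zeta_0/K_\nu$. Choose $L\ge1/c$ so that Corollary \ref{cor:cancel} holds with $\eps=c/16$ for all $\ell>L$. Let $g$ have length $n\ge2L$ and lie outside the negligible set of Corollary \ref{cor:blocks}. Let $\phi$ be $\nu$-active. By Lemma \ref{lem:poincare}, that corollary applies to $A=\{y:|y|_\phi\le cL\}$. So for some $\ell\in(L,2L]$, the values of $|\cdot|_\phi$ on the $\ell$-blocks of $g$ sum to at least $cn/4$. Including the remainder there are at most $2n/\ell$ blocks, so Corollary \ref{cor:cancel} gives $|g|_\phi\ge cn/8$. This proves (1).

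For (2), choose $\kappa_\nu$ with $\mu(Z_\nu\cap\Sigma(j))=O(e^{-3\kappa_\nu j})$. Apply Lemma \ref{lem:dev} to the elements of $Z_\nu$ of length at least $R$, with $\ell=1$, $\lambda(y)=\kappa_\nu|y|$ and $\zeta=O(e^{-2\kappa_\nu R})$.
\end{proof}

\section{Acylindrically hyperbolic groups}\label{sec:main}

Suppose that an automorphism $\phi$ takes a generic element $g$ to a generic element $h$. The axis of $h$ follows translates of the axis of our rigid element $w$ for length $N$, with a frequency which is exponentially small in $N$. The places where the word for $g$ is very slow to cross such a length are rarer still. So a short subword of $g$ crosses one of these segments, and Lemma \ref{lem:track} then restricts $\phi^{-1}(w)$.

To make this precise, we choose constants in the following order.
\begin{itemize}
\item Take $T_0$ and $\nu_0$ from \eqref{eq:active}. Put $\eps_0=\eps_{\nu_0}$ and $T_1=\max(T_0,4/\eps_0)$.
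\item Let $L_0$ be an integer given by Lemma \ref{lem:track} for $\eps=\eps_0/8T_1$ and $D=1$. Put $\nu=\max(\nu_0,2L_0)$.
\item Take $w$ from Corollary \ref{cor:w}. Choose an integer $M$ with $M\eps_\nu>2$ and $M\kappa_\nu\ge8C_w+1$.
\item Let $N$ be a large integer, and put $R=MN$, $L=\lceil e^{8C_wN}/\zeta_0\rceil$ and $\sigma=e^{-\kappa_\nu R}$.
\end{itemize}
Since $\sigma L\to0$ as $N\to\infty$, we may assume that $\sigma\le1/64L$. Further lower bounds on $N$ appear below, and they depend only on the constants chosen before $N$.

Call a conjugacy class \emph{regular} if its length is sufficiently large in terms of all these constants, and none of its shortest elements lies in $Z_{\nu_0}$, in the negligible set of Corollary \ref{cor:blocks} for $L$, or in that of Proposition \ref{prop:progress}(2) for $\nu$ and $R$. Then there is $\omega_1\in(1,\omega)$ such that
\begin{equation}\label{eq:irregular}
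\text{the number of irregular classes of length at most $n$ is }O(\omega_1^n).
\end{equation}

\begin{proposition}\label{prop:main}
There is a finite set $\Phi\subseteq\Out(G)$ which contains every outer automorphism taking a regular class $c$ to a regular class $c'$ with $|c|/2\le|c'|\le2|c|$.
\end{proposition}

\begin{proof}
Choose shortest words $g$ and $h$ representing $c$ and $c'$, and put $n=|g|$. All their cyclic permutations are geodesic and avoid the negligible sets above. Choose the representative $\phi$ of the outer automorphism so that $\phi(g)=h$, and let $x$ be its base point. Terms $O(1)$ may depend on $T_1$, but not on $M$, $N$, $g$, $h$ or $\phi$.

\emph{Step 1: $\|\phi\|\le T_1$ and $\phi$ is $\nu$-active.}
In $X_\phi$, the sequence $(g_ix)$ passes within $O(1)$ of the midpoint of $[x,gx]$. By Lemma \ref{lem:facts}(1), some cyclic permutation $g'$ of $g$ has $|g'|_\phi\le\tau_\phi(g)+O(1)$. If $\|\phi\|\ge T_0$, then $\phi$ is $\nu_0$-active, and so
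\[
\frac{\eps_0n}2\le\tau_\phi(g)=\frac{\tau(h)}{\|\phi\|}\le\frac{2n}{\|\phi\|}.
\]
Hence $\|\phi\|\le T_1$. The same argument for $h$ and the identity gives $\tau(h)\ge\eps_0n/4$. Therefore $|g|_\phi\ge\eps_0n/4T_1$, and some subword $y$ of $g$ of length at most $L_0$ has $|y|_\phi\ge\eps_0L_0/8T_1$. Lemma \ref{lem:track}, with $I=[x,yx]$, shows that $\phi$ is $\nu$-active.

\emph{Step 2: slow tiles are rare.}
From now on, distances are measured in $X$ and $Y$ without rescaling. Extend $g$ and $h$ periodically to bi-infinite words, so that $g_{j+n}=gg_j$ and $h_{j+|h|}=hh_j$. Define paths $P_g,P_h\colon\R\to Y$ by
\[
P_g(j)=q(\phi(g_j)x),\qquad P_h(j)=q(h_jo)\qquad(j\in\Z),
\]
and geodesic interpolation. Both have speed $O(1)$. Both join the two ends of the line $\Lambda\subseteq Y$ which is close to $q(A_h)$, so both contain $\Lambda$. Identify $\Lambda$ with $\R$, oriented in the direction of $h$, and divide it into \emph{tiles} $[iN,(i+1)N]$.

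Let $P$ be either path, and let $p$ be the length of its word. The \emph{time interval} of a tile runs from the first time $P$ reaches its left end to the first time $P$ reaches its right end. These intervals cover $\R$ and have disjoint interiors. Each has length at most $p$, because one period moves a point near $A_h$ forward by $\tau(h)+O(1)$, which exceeds $2N$. Call a tile \emph{$P$-slow} if its time interval has length greater than $R+2$.

The integer times in the interval of a slow tile span a geodesic subword of length at least $R$. Its ends are at distance $N+O(1)\le2N<\eps_\nu R$ in $X$, and rescaling does not increase this distance. As $\phi$ and the identity are $\nu$-active, the subword lies in $Z_\nu$. Of the subwords of this kind which begin in a given period, all but the last lie in that period, and the last lies in a cyclic permutation of it. By regularity, their total length is at most $2\sigma p$. So each period accounts for at most $2\sigma p$ slow tiles, whose time intervals contain at most $4\sigma p$ integers.

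\emph{Step 3: many tiles follow the axis of a conjugate of $w$.}
Call a tile \emph{marked} if it lies within $O(1)$ of $q(\gamma A_w)$ for some $\gamma\in G$. By Lemma \ref{lem:avoid}, we have $\mu(W_{8N})\le\zeta_0L$. So for some $\ell\in(L,2L]$, at least $|h|/4L$ of the $\ell$-blocks of $h$ lie outside $W_{8N}$. Consider their occurrences in the periodic word, and discard those with an endpoint in the time interval of a $P_h$-slow tile. By Step 2, the number remaining is on average at least
\[
\frac{|h|}{4L}-8\sigma|h|\ge\frac{|h|}{8L}\ge\frac n{16L}
\]
per period.

Suppose that an integer $j$ lies in the time interval of a tile which is not $P_h$-slow. Round this interval outwards and split it at $j$. Lemma \ref{lem:back}, with $\eps=1/4M$ and length bound $R+4$, shows that $P_h(j)$ is within $N/4+O(1)\le N$ of the tile.

Now take a remaining block, running from time $j$ to time $j'$, and let these times belong to the tiles with indices $i\le i'$. Then $P_h(j)$ is within $2N$ of the point $(i+1)N$, and $P_h(j')$ is within $2N$ of $i'N$. Apart from length $2N$ at each end, the segment $[P_h(j),P_h(j')]$ therefore lies on $\Lambda$ between these two points. As the block is not in $W_{8N}$, this segment follows some $q(\gamma A_w)$ for length at least $7N$. So there is a marked tile with index strictly between $i$ and $i'$. Its time interval lies in $[j,j']$, and so different blocks give different tiles.

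\emph{Step 4: conclusion.}
Each of the two paths takes $k$ periods to cross $[0,k\tau(h)]\subseteq\Lambda$, up to an error independent of $k$. Up to such errors, this segment contains at least $kn/16L$ marked tiles, and at most $2k\sigma n\le kn/32L$ tiles which are $P_g$-slow. Letting $k\to\infty$, we find a marked tile which is not $P_g$-slow.

Its time interval gives $y\in B(R+4)$ and $\gamma\in G$ such that $[x,\phi(y)x]$ has overlap at least $N-O(1)$ with $\gamma A_w$. In $X_\phi$, the set $\gamma A_w$ is the axis of $e=\phi^{-1}(\gamma w\gamma^{-1})$. There we have $\tau_\phi(e)\le\tau(w)$, and the overlap is at least $N/2T_1\ge(R+4)/4MT_1$. Since $N$ is large in terms of $M$, $T_1$ and $w$, Lemma \ref{lem:track} gives $z\in B(2R+8)$ with $E(e)=E(z)$.

Thus $E(e)$ belongs to a fixed finite list of virtually cyclic subgroups. In it, $\langle e\rangle$ has the fixed index $[E(w):\langle w\rangle]$, so $e$ belongs to a fixed finite set. Hence $\phi^{-1}$ takes the conjugacy class of $w$ to one of finitely many classes. By Corollary \ref{cor:w}, this leaves finitely many possibilities for $\phi$ in $\Out(G)$.
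\end{proof}

To finish, we use the count of conjugacy classes due to Ding and Yang \cite[Theorem D]{DY}. For every finite symmetric generating set of an acylindrically hyperbolic group, there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:DY}
c_1\frac{\beta(n)}n\le\xi(n)\le c_2\frac{\beta(n)}n\qquad(n\ge1).
\end{equation}

\begin{theorem}\label{thm:rigid}
Let $G$ be an acylindrically hyperbolic group with a finite generating set. There are a finite set $\Phi\subseteq\Out(G)$ and constants $\eta>0$ and $\lambda<1$ such that all but $O(\lambda^n\xi(n))$ conjugacy classes $c$ of length at most $n$ satisfy $|\phi(c)|>(1+\eta)|c|$ for every $\phi\in\Out(G)\setminus\Phi$.
\end{theorem}

\begin{proof}
Take $\Phi$ from Proposition \ref{prop:main}, and choose $\eta\in(0,1)$ with $\omega_1^{1+\eta}<\omega$. Call a class \emph{exceptional} if it fails the conclusion. By the proposition, the orbit of a regular exceptional class of length $n$ contains either a class of length less than $n/2$, or an irregular class of length at most $(1+\eta)n$. Also by the proposition, each orbit contains at most $|\Phi|$ regular classes of length $n$. By \eqref{eq:irregular}, the number of exceptional classes of length $n$ is therefore
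\[
O\bigl(\beta(\lfloor n/2\rfloor)+\omega_1^{(1+\eta)n}\bigr).
\]
So there are $O(\omega_2^n)$ exceptional classes of length at most $n$, for some $\omega_2<\omega$. The result follows, since $\xi(n)\ge c_1\omega^n/n$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $G$ be an acylindrically hyperbolic group with a finite generating set. Then $\alpha(n)$, $\xi(n)$ and $\beta(n)/n$ agree up to multiplicative constants for $n\ge1$.
\end{theorem}

\begin{proof}
Consider the non-exceptional classes of length at most $n$ in one orbit. Each is the image of a longest one under an element of $\Phi$, so there are at most $|\Phi|$ of them. By Theorem \ref{thm:rigid}, we have $\alpha(n)\ge\xi(n)/2|\Phi|$ for large $n$. The result now follows from $1\le\alpha\le\xi$ and \eqref{eq:DY}.
\end{proof}

\section{Further questions}

Our proof does not identify the set $\Phi$. For a free group with a free basis, one can take the signed permutations of the basis \cite{KSS}, which suggests the following.

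\begin{question}
Can $\Phi$ be taken to consist of outer automorphisms which preserve the stable word length of every element? When does $\alpha(n)/\xi(n)$ converge?
\end{question}

Theorem \ref{thm:quot} gives no control on the exponential rate. The cancellation estimates of Section \ref{sec:found} are not available there, as the action of the group may have an infinite kernel.

\begin{question}
If a finitely generated group has an acylindrically hyperbolic quotient, must $\alpha$ and $\xi$ have the same exponential growth rate?
\end{question}

Finally, Thompson's group $F$ has no non-abelian free subgroup, so none of our results apply to it. The question about its automorphic growth in \cite{EEL} is not settled here.

\end{document}
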